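\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Dt}{\Delta t}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dpu}{\partial_u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of uniform accuracy for micro-macro schemes on dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

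\begin{document}
\maketitle

\begin{abstract}
We study the micro-macro method of Chartier, Lemou and Tr\'emant for analytic differential equations with a stiff relaxation term, and give a short self-contained proof that its accuracy does not depend on the stiffness. The decomposition comes from an autonomous normal form iteration. Its defect and the local error of the scheme are both bounded with Schwarz's lemma, so that neither averaging theorems nor estimates of time derivatives are needed. With a decomposition of order $n$, an exponential Runge-Kutta scheme of classical order $n+1$ converges uniformly with order $n+1$, on arbitrary grids. In the stronger norm which rescales the fast components, the order is $n+1$ outside the initial layer and $n$ inside it. An example shows that this loss, which is missing from the original statement, does occur.
\end{abstract}

\section{Introduction}

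This paper concerns the time integration, for $\eps\in(0,1]$, of
\begin{equation}\label{eq:pb}
\dot u^\eps=-\frac1\eps\Lambda u^\eps+f(u^\eps),\qquad u^\eps(0)=u_0,\qquad
\Lambda=\begin{pmatrix}0&0\\0&A\end{pmatrix}.
\end{equation}
The unknown $u=(x,z)$ has dimension $d=d_x+d_z$, where $d_x$ may vanish. The matrix $A$ is diagonal with positive integer entries, and $f$ is analytic. The component $z$ relaxes on the time scale $\eps$. As a result, a scheme of order $q$ usually shows a lower order once its error is maximized over $\eps$, see~\cite{HW96}.

Chartier, Lemou and Tr\'emant~\cite{CLT20,CLT22} remove this order reduction by writing
\begin{equation}\label{eq:decomp}
u^\eps(t)=\Omega^{[n]}_{t/\eps}\big(v(t)\big)+w(t),
\end{equation}
where $\Omega^{[n]}$ is a computable change of variable, the \emph{macro} part $v$ solves a non-stiff equation, and the \emph{micro} part $w$ is $\bigO(\eps^{n+1})$. An exponential Runge-Kutta scheme of order $q$, on a grid $(t_i)$ with largest step $\Dt$, then produces approximations $(v_i,w_i)$. The error
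$$
\err_i=u^\eps(t_i)-\Omega^{[n]}_{t_i/\eps}(v_i)-w_i
$$
is measured in the Euclidean norm $|\cdot|$ or in the \emph{modified} norm $|u|_\eps=|u+\eps^{-1}\Lambda u|$. We prove, with $C$ independent of $\eps$, that
\begin{align}
|\err_i|&\le C\Dt^{q} &&\text{for all $i$, if } q\le n+1,\label{eq:main1}\\
|\err_i|_\eps&\le C\Dt^{q} &&\text{for all $i$, if } q\le n,\label{eq:main2}\\
|\err_i|_\eps&\le C\Dt^{n+1} &&\text{for } t_i\ge\Dt+2\eps\log(1/\eps),\text{ if } q=n+1.\label{eq:main3}
\end{align}
Estimates \eqref{eq:main1} and \eqref{eq:main2} are the main result announced in the introduction of~\cite{CLT20}. They are obtained here for the same maps, and for a range of $\eps$ and a time interval which contain the original ones.

Theorem~3.3 of~\cite{CLT20} asserts more, namely $|\err_i|_\eps\le C\Dt^q$ for all $i$ with $q=\min(n,p)+1$, where $p$ is an arbitrary positive integer.\footnote{Statement numbers refer to the preprint of May 2020. We have not compared it with the journal version~\cite{CLT22}.} For $p<n$ this is \eqref{eq:main2}. For $p\ge n$ we prove it only at the grid points allowed in \eqref{eq:main3}, because \emph{it is false without a restriction on $t_i$}. Proposition~\ref{prop:sharp} gives a counterexample for every $n$ and every scheme.

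The argument of~\cite{CLT20} has four parts. It quotes averaging estimates from~\cite{CCMM15,CLMV20} for an auxiliary oscillatory problem, transfers them to \eqref{eq:pb} through Fourier series, bounds the time derivatives of the micro part, and quotes the stiff convergence theory of~\cite{HO05a,HO05b}. The later work~\cite{BJT23}, on linear problems, also rests on bounds for these derivatives. We replace the four parts by two observations.
\begin{itemize}
\item The change of variable is $\Omega^{[n]}\circ e^{-\tau\Lambda}$ for a time-independent map $\Omega^{[n]}$. Its defect is a bounded holomorphic function of $\eps$ with a zero of order $n$ at the origin.
\item The local error is a holomorphic function of the step $h$ on a disc of radius proportional to $\eps$, with a zero of order $q+1$ at the origin. On this disc, and for larger real steps, it is small because the defect is small.
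\end{itemize}
In both cases Schwarz's lemma turns a crude bound into the required one. The only other tools are Cauchy's estimate, the contraction principle and Gronwall's lemma.

The method, the modified norm and the final splitting of $\err_i$ are those of~\cite{CLT20}, where the identity $\Omega_\tau=\Omega_0\circ e^{-\tau\Lambda}$ is noticed for the telegraph equation. The iteration, and the expression of the defect as a difference of consecutive terms, come from~\cite{CCMM15,CLMV20}. The link between averaging and normal forms is classical~\cite{SVM07}, and the operator $J$ below is Cushman's~\cite{Cus84}, in the form found in~\cite{AVV13}. The maximum principle in a small parameter or a step size is a standard device, notably in backward error analysis~\cite{BG94}, \cite[Section~IX.7]{HLW06}. Using two error bounds, according to the relative size of $\Dt$ and $\eps$, is familiar from asymptotic-preserving schemes~\cite{GJL99}.

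Section~\ref{sec:nf} builds the change of variable and bounds its defect. Section~\ref{sec:mima} sets up the micro-macro problem and proves \eqref{eq:main1}--\eqref{eq:main3}. Section~\ref{sec:toy} contains the counterexample.

\section{Construction of the asymptotic model and of its defect}\label{sec:nf}

Subsection~\ref{sub:assump} states the hypothesis on $f$ and recalls two facts of complex analysis. Subsection~\ref{sub:iter} defines and estimates the maps used in \eqref{eq:decomp}, and checks that they are those of~\cite{CLT20}.

\subsection{Notation and assumptions}\label{sub:assump}

Fix a compact set $X\subset\R^{d_x}$ and a radius $\rho_1>0$. For $\rho\ge0$, set
$$
\K_\rho=\big\{u\in\C^d:\ \mathrm{dist}(u,X\times\{0\})\le\rho_1+\rho\big\},\qquad
\|\psi\|_\rho=\sup_{\K_\rho}|\psi|.
$$
The matrix $\xi^\Lambda$ maps $\K_\rho$ into itself for every complex $\xi$ with $|\xi|\le1$. Holomorphic on $\K_\rho$ means holomorphic in a neighbourhood of $\K_\rho$. Subscripts $x$ and $z$ denote components.

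\begin{assumption}\label{hyp:f}
The initial value $u_0$ lies in $\K_0$. There are $R,M>0$, independent of $\eps$, such that $f$ is holomorphic on $\K_{2R}$ and $\|f\|_{2R}\le M$.
\end{assumption}

The hypotheses of~\cite{CLT20} imply this one, with the same $R$ and $M$. Note that $f$ may depend on $\eps$.

We use \emph{Schwarz's lemma} in the following form. Let $\ell$ be a vector-valued function, holomorphic for $|\zeta|<r$, and continuous and bounded by $B$ for $|\zeta|\le r$. If $\ell(\zeta)=\bigO(\zeta^k)$ as $\zeta\to0^+$, then the maximum principle for $\ell(\zeta)/\zeta^k$ gives
\begin{equation}\label{eq:schwarz}
|\ell(\zeta)|\le B\,(|\zeta|/r)^k\qquad\text{for }|\zeta|\le r.
\end{equation}
If $\psi$ is holomorphic on $\K_{\rho+r}$, \emph{Cauchy's estimate} reads $\|\dpu\psi\|_\rho\le\|\psi\|_{\rho+r}/r$. Moreover $\psi$ is Lipschitz on $\K_\rho$ with constant $2\|\psi\|_{\rho+r}/r$. This is obvious for two points at distance at least $r$, and for closer points it follows from \eqref{eq:schwarz} on the complex line through them.

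\subsection{An autonomous iteration}\label{sub:iter}

For a holomorphic map $\psi:\K_\rho\to\C^d$, put $\psi^\theta(u)=e^{-\I\theta\Lambda}\psi(e^{\I\theta\Lambda}u)$ and
$$
\langle\psi\rangle=\frac1{2\pi}\int_0^{2\pi}\psi^\theta\,\D\theta,\qquad
J\psi=\frac{\I}{2\pi}\int_0^{2\pi}(\theta-\pi)\,\psi^\theta\,\D\theta,\qquad
\cD\psi(u)=\dpu\psi(u)\,\Lambda u-\Lambda\psi(u).
$$
The map $\psi^\theta$ is $2\pi$-periodic in $\theta$ and has the same norm as $\psi$. It satisfies $(\psi^\theta)^\sigma=\psi^{\theta+\sigma}$, hence $\partial_\theta\psi^\theta=\I\,\cD(\psi^\theta)=\I\,(\cD\psi)^\theta$. Integrating by parts for the first identity, we find
\begin{equation}\label{eq:J}
\cD J\psi=\psi-\langle\psi\rangle,\qquad\langle J\psi\rangle=0,\qquad
\|\langle\psi\rangle\|_\rho\le\|\psi\|_\rho,\qquad\|J\psi\|_\rho\le\frac\pi2\|\psi\|_\rho.
\end{equation}
Starting from $\Omega^{[0]}=\id$, define
\begin{equation}\label{eq:iter}
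F^{[k]}=\langle f\circ\Omega^{[k]}\rangle,\qquad
H^{[k]}=\dpu\Omega^{[k]}\,F^{[k]}-f\circ\Omega^{[k]},\qquad
\Omega^{[k+1]}=\id+\eps JH^{[k]}.
\end{equation}
The \emph{defect} is $\eta^{[k]}=H^{[k]}-H^{[k-1]}$, with $H^{[-1]}=0$.

\begin{theorem}\label{thm:nf}
Let $\eps_0=1$ and $\eps_n=\min\big(1,\frac{R}{10nM}\big)$ for $n\ge1$. If $0<\eps\le\eps_n$, the maps $\Omega=\Omega^{[n]}$, $F=F^{[n]}$ and $\eta=\eta^{[n]}$ are holomorphic on $\K_{3R/2}$, and on this set:
\begin{enumerate}[(i)]
\item $|\Omega-\id|\le\min(5M\eps,R/2)$, \ $|F|\le M$, \ and \ $|\eta|\le6M(\eps/\eps_n)^n$;
\item $F(e^{-\tau\Lambda}u)=e^{-\tau\Lambda}F(u)$ for $\tau\ge0$, \ and \ $\eta_x(x,0)=0$;
\item $\dpu\Omega(u)\big(-\frac1\eps\Lambda u+F(u)\big)=-\frac1\eps\Lambda\Omega(u)+f(\Omega(u))+\eta(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The case $n=0$ is clear, so let $n\ge1$ and $r=R/(2n)$. Freeze $f$, and let the factor $\eps$ in \eqref{eq:iter} range over the complex disc $|\eps|\le\eps_n$. We claim that for $k\le n$ the map $H^{[k]}$ is holomorphic in $(\eps,u)$ and bounded by $3M$ for $u\in\K_{2R-kr}$. This holds for $H^{[0]}=\langle f\rangle-f$. If it holds for some $k<n$, then
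$$
\|\Omega^{[k+1]}-\id\|_{2R-kr}\le\tfrac{3\pi}2M|\eps|\le5M|\eps|\le r.
$$
On $\K_{2R-(k+1)r}$, the maps $f\circ\Omega^{[k+1]}$ and $F^{[k+1]}$ are therefore defined and bounded by $M$, and $|\dpu\Omega^{[k+1]}|\le2$ by Cauchy's estimate. So $|H^{[k+1]}|\le3M$ there. This proves the claim and the first two bounds, since $2R-nr=3R/2$.

If $\Omega^{[k]}$ and $\Omega^{[k-1]}$ agree modulo $\eps^k$, then so do $H^{[k]}$ and $H^{[k-1]}$, and thus $\Omega^{[k+1]}$ and $\Omega^{[k]}$ agree modulo $\eps^{k+1}$. By induction from $k=1$, the defect $\eta$ vanishes to order $n$ at $\eps=0$. It is bounded by $6M$, and \eqref{eq:schwarz} gives the third bound.

(ii) Being an average, $F^{[k]}$ satisfies $(F^{[k]})^\theta=F^{[k]}$. Thus $F(\xi^\Lambda u)=\xi^\Lambda F(u)$ for $|\xi|=1$, and then for $|\xi|\le1$ by the maximum principle. The same invariance, with $\langle\Omega^{[k]}\rangle=\id$, gives
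$$
\langle H^{[k]}\rangle=\dpu\langle\Omega^{[k]}\rangle\,F^{[k]}-F^{[k]}=0.
$$
Hence $\langle\eta\rangle=0$. As $e^{\I\theta\Lambda}$ acts trivially on $x$, we get $\eta_x(x,0)=\langle\eta\rangle_x(x,0)=0$.

(iii) From \eqref{eq:J} and $\langle H^{[n-1]}\rangle=0$ we obtain $\cD\Omega=\eps H^{[n-1]}$. So $\eta=H^{[n]}-\eps^{-1}\cD\Omega$, which is the stated identity.
\end{proof}

We now set $\Omega^{[n]}_\tau=\Omega^{[n]}\circ e^{-\tau\Lambda}$. The next remark is not used in the proofs.

\begin{remark}\upshape
These are the maps of~\cite{CLT20}. There, $g_\theta=-\I f^\theta$ and $\Phi^{[0]}=\id$, the field $G^{[k]}$ is the mean over $\theta$ of $g\circ\Phi^{[k]}$, and $\Phi^{[k+1]}$ is the periodic map of mean $\id$ such that
$$
\partial_\theta\Phi^{[k+1]}=\eps\big(g\circ\Phi^{[k]}-\dpu\Phi^{[k]}G^{[k]}\big).
$$
If $\Phi^{[k]}_\theta=(\Omega^{[k]})^\theta$, then $\I G^{[k]}=F^{[k]}$ and the right-hand side equals $\I\eps(H^{[k]})^\theta=\partial_\theta(\Omega^{[k+1]})^\theta$. So $\Phi^{[k]}_\theta=(\Omega^{[k]})^\theta$ for all $k$. The change of variable of~\cite{CLT20} is obtained by putting $e^{-\tau}$ in place of $e^{\I\theta}$ in the Fourier series of $e^{\I\theta\Lambda}\Phi^{[n]}_\theta(u)=\Omega(e^{\I\theta\Lambda}u)$. This is the Taylor series of $\xi\mapsto\Omega(\xi^\Lambda u)$, so the result is $\Omega(e^{-\tau\Lambda}u)$. The defect of~\cite{CLT20} is likewise $\eta(e^{-\tau\Lambda}u)$. The range of $\eps$ considered there is $\eps\le\min\big(1,\frac{R}{16nM}\big)$.
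\end{remark}

\section{The micro-macro method}\label{sec:mima}

In this section $n$ is fixed and $0<\eps\le\eps_n$. Subsection~\ref{sub:wp} shows that the micro part has size $\eps^{n+1}$, and Subsection~\ref{sub:ua} deduces the error estimates. The letter $C$ denotes constants which depend only on $n$, $\Lambda$, $X$, $\rho_1$, $R$, $M$, the final time $T$ and the scheme.

\subsection{Well-posedness and size of the micro part}\label{sub:wp}

The micro-macro problem is
\begin{equation}\label{eq:mima}
\left\{\begin{aligned}
\dot v&=F(v),&\qquad\Omega(v(0))&=u_0,\\
\dot w&=-\frac1\eps\Lambda w+G(t,v,w),& w(0)&=0,
\end{aligned}\right.
\end{equation}
where
$$
G(t,v,w)=f\big(\Omega(y)+w\big)-f\big(\Omega(y)\big)-\eta(y),\qquad y=e^{-t\Lambda/\eps}v.
$$
Call a time $T$ \emph{admissible} if $v$ and $u^\eps$ exist on $[0,T]$ with values in $\K_R$ and $\K_{3R/2}$ respectively. Every time up to which the bounds of \cite[Theorem~3.1]{CLT20} hold is admissible.

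\begin{theorem}\label{thm:wp}
The initial value $v(0)$ is uniquely defined, and $T=R/(2M)$ is admissible for all $\eps\le\eps_n$. For any admissible $T$, the function $w$ defined by \eqref{eq:decomp} solves \eqref{eq:mima} on $[0,T]$, and $|w(t)|\le C\eps^{n+1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:nf}(i) and Cauchy's estimate, $v\mapsto u_0-(\Omega-\id)(v)$ takes values in the ball $|v-u_0|\le R/2$ and is $\frac12$-Lipschitz on it. Its fixed point is $v(0)\in\K_{R/2}$. Since $F$ and $f$ are bounded by $M$, we have $|v(t)-v(0)|\le Mt$ and $|u^\eps(t)-e^{-t\Lambda/\eps}u_0|\le Mt$. So $R/(2M)$ is admissible.

By Theorem~\ref{thm:nf}(ii), the function $y(t)=e^{-t\Lambda/\eps}v(t)\in\K_R$ solves $\dot y=-\eps^{-1}\Lambda y+F(y)$. By (iii), $w=u^\eps-\Omega(y)$ then solves \eqref{eq:mima}. The defect has Lipschitz constant $C\eps^n$ on $\K_R$, its $x$-component vanishes for $z=0$, and $|y_z(s)|\le Ce^{-s/\eps}$. Therefore $|\eta_x(y(s))|\le C\eps^ne^{-s/\eps}$. As $f$ is Lipschitz on $\K_{3R/2}$, Duhamel's formula yields
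$$
|w(t)|\le C\int_0^t|w(s)|\,\D s+C\eps^n\int_0^t\big(e^{-s/\eps}+e^{-(t-s)/\eps}\big)\,\D s,
$$
where the two exponentials account for $\eta_x$ and $\eta_z$. The last integral is at most $2\eps$, and Gronwall's lemma concludes.
\end{proof}

\subsection{Uniform accuracy of exponential schemes}\label{sub:ua}

Fix an admissible $T$, and write \eqref{eq:mima} as
$$
\dot Y=-LY+\G(t,Y),\qquad Y=(v,w),\qquad L=\frac1\eps\,\mathrm{diag}(0,\Lambda),\qquad\G=(F,G).
$$
One step of size $h$ of an exponential Runge-Kutta scheme, started from the value $Z$ at time $t$, is
\begin{align}
Z_j&=e^{-c_jhL}Z+h\sum_k a_{jk}(-hL)\,\G(t+c_kh,Z_k),\label{eq:stages}\\
S_{t,h}(Z)&=e^{-hL}Z+h\sum_j b_j(-hL)\,\G(t+c_jh,Z_j).\label{eq:step}
\end{align}
The scheme may be explicit or implicit. Let $\varphi_1(\zeta)=\int_0^1e^{(1-\sigma)\zeta}\,\D\sigma$.

\begin{assumption}\label{hyp:scheme}
The nodes $c_j$ lie in $[0,1]$. The functions $a_{jk}$ and $b_j$ are entire, $\sum_jb_j=\varphi_1$, and $a_{jk}$ and $b_j/\varphi_1$ are bounded on $(-\infty,0]$. The scheme has \emph{classical} order $q$, with $1\le q\le n+1$: for each fixed $L$ and each fixed smooth $\G$, the local error is $\bigO(h^{q+1})$ as $h\to0$.
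\end{assumption}

No uniformity in $L$ is required of the local error. The schemes of~\cite{HO05a,HO05b} satisfy these conditions. Indeed, their coefficients are built from $\varphi_1$ and the related functions $\varphi_k$, the identity $\sum_jb_j=\varphi_1$ is the first stiff order condition, and stiff order $q$ implies classical order $q$.

\begin{lemma}\label{lem:step}
There is $h_0>0$, independent of $\eps$, with the following property. If $0<h\le h_0$, $0\le t\le T-h$ and $E=Y(t)-Z$ satisfies $|E|\le h_0$, then $S_{t,h}(Z)$ is well defined and
$$
Y(t+h)-S_{t,h}(Z)=e^{-hL}E+h\,\varphi_1(-hL)\,g,
$$
where $g=(g_v,g_w)$ satisfies
$$
|g_v|\le C\big(|E|+h^q\big),\qquad
|g_w|\le C\Big(|E|+h^q+\frac{\eps^{n+1-q}\,h^q}{\eps+h}\,e^{-t/\eps}\Big).
$$
\end{lemma}

\begin{proof}
We first construct the stages for real and for complex steps, and then bound the macro and micro components of the local error.

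\smallskip\noindent\emph{Stages.} For $t\in[0,T]$, let $B_t$ be the set of complex $(s,V,W)$ with $|s-t|\le\delta\eps$ and $|(V,W)-Y(t)|\le\delta$. On $B_t$, the points $V$, $\hat y=e^{-s\Lambda/\eps}V$ and $\Omega(\hat y)+W$ are within $C\delta$ of $v(t)$, $y(t)$ and $u^\eps(t)$. Fix $\delta\le1$, independent of $\eps$, such that the first two lie in $\K_{5R/4}$ and the third in $\K_{7R/4}$. Then $\Omega(\hat y)\in\K_{7R/4}$ as well. So $\G$ is holomorphic on $B_t$, it is bounded and Lipschitz in $(V,W)$ with constants $C$, and
\begin{equation}\label{eq:Gsmall}
|G(s,V,W)+\eta(\hat y)|\le C|W|.
\end{equation}
Duhamel's formula
\begin{equation}\label{eq:duhamel}
Y(t+ch)=e^{-chL}Y(t)+h\int_0^ce^{-(c-\sigma)hL}\,\G\big(t+\sigma h,Y(t+\sigma h)\big)\,\D\sigma,\qquad0\le c\le1,
\end{equation}
has the same form as \eqref{eq:stages}, and we call the values $Y(t+ch)$ the \emph{exact stages}. For $h_0\le\delta$, consider two situations.
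\begin{enumerate}[(a)]
\item The data $h$ and $Z$ are as in the statement. We seek $Z_j$ in the ball of radius $\delta$ centred at $Y(t+c_jh)$.
\item The step is complex with $|h|\le h_0\eps$, and $Z=Y(t)$. We seek all stages, numerical and exact, in the ball of radius $\delta$ centred at $Y(t)$.
\end{enumerate}
In both, the matrices $e^{-chL}$, $a_{jk}(-hL)$ and $b_j(-hL)$ are bounded. The right-hand sides of the stage equations lie within $Ch_0$ of the centres, by \eqref{eq:duhamel} in~(a) and by $|e^{-chL}-I|\le Ch_0$ in~(b). They are $C|h|$-Lipschitz in the stages for the supremum norm. For small $h_0$, the contraction principle thus provides unique solutions, which coincide when both situations apply. In~(b) they are holomorphic in $h$, as uniform limits of Picard iterates.

In~(a) the stages are Lipschitz in $Z$. Since $|b_j|\le C\varphi_1$ on $(-\infty,0]$ and $L$ is diagonal, it follows that
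$$
S_{t,h}(Y(t))-S_{t,h}(Z)=e^{-hL}E+h\,\varphi_1(-hL)\,g',\qquad|g'|\le C|E|.
$$
We may therefore assume $Z=Y(t)$, and it remains to estimate the local error $(\ell_v(h),\ell_w(h))=Y(t+h)-S_{t,h}(Y(t))$.

\smallskip\noindent\emph{Macro component.} The equations for $v$ involve neither $w$ nor $L$, so for them construction~(b) works on the whole disc $|h|\le h_0$. On this disc $\ell_v$ is holomorphic and bounded by $C$, and it vanishes to order $q+1$ at $0$. By \eqref{eq:schwarz}, $|\ell_v(h)|\le Ch^{q+1}$, that is $|g_v|\le Ch^q$.

\smallskip\noindent\emph{Micro component.} In either situation, let $(V,W)$ be a numerical or exact stage, at time $s=t+ch$. By \eqref{eq:Gsmall} we have $|G(s,V,W)|\le C(|W|+\eps^n)$. With Theorem~\ref{thm:wp}, the supremum $\mu$ of $|W|$ over all stages thus satisfies $\mu\le C\eps^{n+1}+C|h|(\mu+\eps^n)$. For small $h_0$ this gives
\begin{equation}\label{eq:Wsmall}
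|W|\le C\eps^n(\eps+|h|).
\end{equation}
The $x$-components of $\hat y$ and $y(t)$ differ by at most $C|h|$, and their $z$-components are both bounded by $Ce^{-t/\eps}$. The defect has Lipschitz constant $C\eps^n$ on $\K_{5R/4}$. Hence $\hat G=G(s,V,W)+\eta(y(t))$ satisfies
$$
|\hat G|\le C\beta(|h|),\qquad\text{where}\quad\beta(h)=\eps^n\big(\eps+h+e^{-t/\eps}\big).
$$
Because $\sum_jb_j=\varphi_1$, the constant $\eta(y(t))$ does not contribute to the local error, and
\begin{equation}\label{eq:quad}
\ell_w(h)=h\int_0^1e^{-(1-\sigma)h\Lambda/\eps}\,\hat G_\sigma\,\D\sigma-h\sum_jb_j(-h\Lambda/\eps)\,\hat G_j.
\end{equation}
Here $\hat G_\sigma$ and $\hat G_j$ are the values of $\hat G$ at the exact and numerical stages.

For real $h>0$, reading \eqref{eq:quad} coordinate by coordinate shows that $\ell_w=h\,\varphi_1(-h\Lambda/\eps)\,g_w$ with $|g_w|\le C\beta(h)$. We use this bound when $h\ge h_0\eps$.

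On the complex disc $|h|\le h_0\eps$, formula \eqref{eq:quad} gives $|\ell_w|\le C\eps\beta(\eps)$. Since $\ell_w$ vanishes to order $q+1$ at $0$, Schwarz's lemma improves this to $|\ell_w(h)|\le C(|h|/\eps)^{q+1}\eps\beta(\eps)$. For $0<h\le h_0\eps$, the matrix $\varphi_1(-h\Lambda/\eps)^{-1}$ is bounded and $\beta(\eps)\le2\beta(h)$, so $|g_w|\le C(h/\eps)^q\beta(h)$.

In both ranges of $h$ we have obtained
$$
|g_w|\le C\Big(\frac{h}{\eps+h}\Big)^{q}\beta(h)\le C\,\eps^{n+1-q}\,h^q\Big(1+\frac{e^{-t/\eps}}{\eps+h}\Big),
$$
where the second inequality uses $(\eps+h)^{q-1}\ge\eps^{q-1}$. As $\eps^{n+1-q}\le1$, the lemma follows.
\end{proof}

Given a grid $0=t_0<\dots<t_N\le T$ with steps $h_i=t_{i+1}-t_i$ and $\Dt=\max_ih_i$, the numerical solution $Y_i=(v_i,w_i)$ is defined by $Y_0=Y(0)$ and $Y_{i+1}=S_{t_i,h_i}(Y_i)$. We write $s_+=\max(s,0)$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{hyp:f} and~\ref{hyp:scheme}, let $0<\eps\le\eps_n$ and let $T$ be admissible. There are $C$ and $\Dt_0>0$, independent of $\eps$ and of the grid, such that for $\Dt\le\Dt_0$ the numerical solution is well defined and, for $0\le i\le N$,
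$$
|\err_i|\le C\Dt^q,\qquad
|\err_i|_\eps\le C\Dt^q\Big(1+\frac{\eps^{n+1-q}}{\eps+\Dt}\,e^{-(t_i-\Dt)_+/(2\eps)}\Big).
$$
In particular \eqref{eq:main1}--\eqref{eq:main3} hold, and for $q=n+1$ one has $|\err_i|_\eps\le C\Dt^n$ at every grid point.
\end{theorem}

\begin{proof}
Let $E_i=Y(t_i)-Y_i$ and $\kappa=\eps^{n+1-q}/(\eps+\Dt)$. Suppose that $\Dt\le h_0$ and that $|E_k|\le h_0$ for all $k<i$. Iterating Lemma~\ref{lem:step}, and using that $h^q/(\eps+h)$ increases with $h$, we get
\begin{equation}\label{eq:global}
E_i=\sum_{k<i}\int_{t_k}^{t_{k+1}}e^{-(t_i-s)L}g_k\,\D s,\qquad
|g_k|\le C\big(|E_k|+\Dt^q+\Dt^q\kappa\,e^{-t_k/\eps}\big).
\end{equation}
For $s\in[t_k,t_{k+1}]$ we have $t_k\ge(s-\Dt)_+$, whence $\sum_kh_ke^{-t_k/\eps}\le\Dt+\eps$. So
$$
|E_i|\le C\Dt^q+C\sum_{k<i}h_k|E_k|,
$$
and the discrete Gronwall lemma gives $|E_i|\le C\Dt^q$. This is at most $h_0$ if $\Dt_0$ is small, so by induction the bound holds for every $i$.

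We draw two more estimates from \eqref{eq:global}. The macro component of $g_k$ is now bounded by $C\Dt^q$, so
\begin{equation}\label{eq:macro}
|v(t_i)-v_i|\le C\,t_i\,\Dt^q.
\end{equation}
Next, $|Le^{-(t_i-s)L}|\le C\eps^{-1}e^{-(t_i-s)/\eps}$. For $s\in[t_k,t_{k+1}]$ with $k<i$, we also have $t_k\ge(t_i-\Dt)_+-(t_i-s)$, and thus
$$
e^{-t_k/\eps}\le e^{-t_k/(2\eps)}\le e^{-(t_i-\Dt)_+/(2\eps)}\,e^{(t_i-s)/(2\eps)}.
$$
Integrating in $s$, we find
\begin{equation}\label{eq:micro}
|w(t_i)-w_i|_\eps\le|E_i|+|LE_i|\le C\Dt^q\big(1+\kappa\,e^{-(t_i-\Dt)_+/(2\eps)}\big).
\end{equation}

Finally, with $y_i=e^{-t_i\Lambda/\eps}v_i$,
$$
\err_i=e^{-t_i\Lambda/\eps}\big(v(t_i)-v_i\big)+\big[(\Omega-\id)(y(t_i))-(\Omega-\id)(y_i)\big]+\big(w(t_i)-w_i\big).
$$
By \eqref{eq:macro}, the first term has modified norm at most $Ct_i(1+\eps^{-1}e^{-t_i/\eps})\Dt^q\le C\Dt^q$. The second also has modified norm at most $C\Dt^q$, because $\Omega-\id$ has Lipschitz constant $C\eps$ on $\K_{5R/4}$. The third is bounded by $|E_i|$ in the Euclidean norm and by \eqref{eq:micro} in the modified norm. This proves the two estimates.

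For the last sentence of the theorem, note that $\kappa\le1$ if $q\le n$. If $q=n+1$, then $\kappa\le\min(1/\Dt,1/\eps)$, and the exponential factor is at most $\eps$ when $t_i\ge\Dt+2\eps\log(1/\eps)$.
\end{proof}

\begin{remark}\upshape
The condition $w(0)=0$ enters only in Theorem~\ref{thm:wp}, where $|w(0)|\le C\eps^{n+1}$ is enough. The error estimates therefore remain valid for the approximate initial data of \cite[Remark~3.2]{CLT20}.
\end{remark}

\section{Sharpness on a scalar toy problem}\label{sec:toy}

We now show that the loss of one order in the initial layer, allowed by Theorem~\ref{thm:main} for the modified norm, does take place. For an integer $m\ge2$, consider
\begin{equation}\label{eq:toy}
\dot z=-\frac1\eps z+z^m,\qquad z(0)=1.
\end{equation}
Here $d_x=0$ and $\Lambda=1$. The solution stays in $[0,1]$ for all $\eps\le1$, so both Assumption~\ref{hyp:f} and the hypotheses of~\cite{CLT20} hold, with $\rho_1=R=1$.

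\begin{proposition}\label{prop:sharp}
For every $n$ and every scheme satisfying Assumption~\ref{hyp:scheme}, there are $m\ge2$ and $c>0$ such that, for problem \eqref{eq:toy} with constant step $\Dt=\eps$ small enough,
$$
|\err_1|_\eps\ge c\,\Dt^{n}.
$$
\end{proposition}

\begin{proof}
For integers $\alpha\ge2$ we have $\langle z^\alpha\rangle=0$ and $Jz^\alpha=z^\alpha/(\alpha-1)$. By induction, $\Omega^{[k]}$ is a polynomial of the form $z+\bigO(z^2)$, so that $F^{[k]}=0$ and $H^{[k]}=-(\Omega^{[k]})^m$. Since $\Omega^{[k]}-\Omega^{[k-1]}=\eps J\eta^{[k-1]}$, we get
$$
\eta^{[0]}=-z^m,\qquad\eta^{[k]}=-\big(mz^{m-1}+\bigO(\eps)\big)\,\eps J\eta^{[k-1]}.
$$
Hence $\eta^{[n]}=\gamma\eps^nz^\alpha+\bigO(\eps^{n+1})$, with $\gamma\ne0$ and $\alpha=m+n(m-1)$.

The macro part is a constant $1+\bigO(\eps)$ and is computed exactly. By \eqref{eq:Gsmall} and \eqref{eq:Wsmall}, at a stage of the first step with time $\sigma\eps$ we have $G=-\gamma\eps^ne^{-\alpha\sigma}+\bigO(\eps^{n+1})$. Comparing \eqref{eq:duhamel} with \eqref{eq:step} gives
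$$
\err_1=-\gamma\,\eps^{n+1}Q(\alpha)+\bigO(\eps^{n+2}),\qquad
Q(\alpha)=\frac{e^{-1}-e^{-\alpha}}{\alpha-1}-\sum_jb_j(-1)\,e^{-\alpha c_j}.
$$
As $\alpha\to\infty$, the fraction is equivalent to $1/(e\alpha)$, whereas the sum is a constant plus an exponentially small term. So $Q(\alpha)\ne0$ if $m$ is large enough, and we conclude with $|\err_1|_\eps\ge|\err_1|/\eps$.
\end{proof}

The value $m=2$ already suffices in the simplest case. Take $n=1$, for which $\Omega=z-\eps z^2$ and $\eta=2\eps z^3-\eps^2z^4$. Use the second-order scheme with nodes $0$ and $1$ and coefficients $a_{21}=\varphi_1$, $b_1=\varphi_1-\varphi_2$ and $b_2=\varphi_2$, where $\varphi_2(\zeta)=(\varphi_1(\zeta)-1)/\zeta$. Then
$$
Q(3)=\tfrac12(e^{-1}-e^{-3})-(1-2e^{-1})-e^{-4}\approx-0.1235.
$$
For small $\Dt=\eps$, the error after one step is thus about $0.247\,\Dt^2$ in the Euclidean norm and $0.247\,\Dt$ in the modified norm. Since the macro error vanishes in this example, the step which fails in the proof of \cite[Theorem~3.3]{CLT20} is the bound quoted there for the modified norm of the micro error.

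\end{document}
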